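\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, amsfonts}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\Vh}{\widehat{V}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\subjclass[2020]{05D10, 11B30, 11A07}
\keywords{Ramsey theory, arithmetic combinatorics, periodic colourings}

\title[The 2-Ramsey equations of the form $ax+by=p(z)$]{A characterization of the 2-Ramsey equations of the form $ax+by=p(z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the equations $ax+by=p(z)$ that have infinitely many monochromatic solutions in every 2-colouring of the positive integers. This property fails only if some periodic colouring has no monochromatic solution at all, which answers a question of Baja, Dob\'ak, Kov\'acs, Pach and Pigler. For positive $a$ and $b$ the period is bounded explicitly in terms of $a$ and $b$ alone. For coprime $a$ and $b$ we obtain a simple criterion, consisting of two odd-cycle conditions and one 2-adic condition. The results hold in every positive degree and also for coefficients $a,b$ of opposite signs.
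\end{abstract}

\maketitle

\section{Introduction}

Arithmetic Ramsey theory asks which equations have a monochromatic solution in every finite colouring of $\Z^+$. Schur~\cite{Sch} proved that $x+y=z$ is such an equation, and Rado~\cite{Rad} found all the linear ones. For non-linear equations much less is known, even if only two colours are used.

An equation is called \emph{$k$-Ramsey} if it has infinitely many monochromatic solutions in every $k$-colouring of $\Z^+$. Csikv\'ari, Gyarmati and S\'ark\"ozy~\cite{CGS} found that $x+y=z^2$ is not 16-Ramsey. Green and Lindqvist~\cite{GL} proved that it is 2-Ramsey but not 3-Ramsey, and Pach~\cite{Pach} gave a combinatorial proof of the positive statement. Liu, Pach and S\'andor~\cite{LPS} then showed that, for non-constant $p\in\Z[z]$ with positive leading coefficient, $x+y=p(z)$ is 2-Ramsey exactly when $p$ takes an even value. They asked about other linear forms in place of $x+y$.

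Baja, Dob\'ak, Kov\'acs, Pach and Pigler~\cite{BDKPP} took up this problem for $ax+by=p(z)$ with $a,b>0$ and $\deg p\ge2$. They noted that such an equation is never 3-Ramsey. Their main theorem gives six conditions which together imply that it is 2-Ramsey when $\gcd(a,b)=1$. This covers coprime $a,b$ with $p(0)=0\neq p'(0)$, the equations $ax+y=z^n$, and certain equations $ax+by=cz^n$ with $n$ prime. They asked whether every equation of this form that is not 2-Ramsey admits a \emph{periodic} 2-colouring without monochromatic solutions.

In this paper we answer this question and complete the characterization. \emph{Throughout, $a$ and $b$ are non-zero integers, not both negative, and $p\in\Z[z]$ has degree $d\ge1$ and positive leading coefficient.} Up to sign, this includes every equation $ax+by=p(z)$ with $ab\ne0$ and non-constant $p$ that has infinitely many positive solutions. We begin with three ways in which 2-Ramseyness can fail; compare the examples in~\cite{BDKPP}.

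\medskip
\noindent
\emph{Example} 1. If $\gcd(a,b)=1$, then every solution has $y\equiv b^{-1}p(z)\pmod a$. If the map $t\mapsto b^{-1}p(t)$ has no cycle of odd length modulo $a$, then the residues can be 2-coloured so that each differs in colour from its image. Then $y$ and $z$ never have the same colour. An instance is $2x+y=z^2+1$.

\medskip
\noindent
\emph{Example} 2. Every solution of $x+3y=4z^2+2$ has $x-y\equiv2\pmod4$. If the residues $0,1$ modulo 4 get one colour and $2,3$ get the other, then $x$ and $y$ never have the same colour.

\medskip
\noindent
\emph{Example} 3. In every solution of $3x+3y=z^2+3$ we have $3\mid z$ and $3\nmid x+y$. So colouring by divisibility by 3 leaves no monochromatic solution.

\medskip

Our first result says that for coprime coefficients the first two obstructions are the only ones. A fixed point counts as a cycle of length one.

\begin{theorem}\label{thm-coprime}
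Let $\gcd(a,b)=1$. The equation $ax+by=p(z)$ is 2-Ramsey if and only if all of the following hold:
\begin{enumerate}
\item[(i)] the map $t\mapsto b^{-1}p(t)$ on $\Z_{|a|}$ has a cycle of odd length,
\item[(ii)] the map $t\mapsto a^{-1}p(t)$ on $\Z_{|b|}$ has a cycle of odd length,
\item[(iii)] there is no integer $e<\nu_2(a+b)$ such that $\nu_2(p(z))=e$ for all $z\in\Z$.
\end{enumerate}
\end{theorem}

For $a=b=1$ this is the criterion of~\cite{LPS}. One can check that the hypotheses of \cite[Theorem 1.3]{BDKPP} force both maps to have a fixed point, which is not necessary. For example, $3x+y=z^3+1$ is 2-Ramsey, although the map in (i) is a 3-cycle.

For arbitrary coefficients, write
\[
g=\gcd(a,b),\qquad A=a/g,\qquad B=b/g,
\]
and let $\kappa$ be the largest exponent in the prime factorization of $g$, with $\kappa=0$ if $g=1$. The next theorem answers the question of~\cite{BDKPP} affirmatively.

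\begin{theorem}\label{thm-local}
The equation $ax+by=p(z)$ is 2-Ramsey if and only if, for every $m\in\Z^+$, every 2-colouring of $\Z_m$ has a monochromatic solution of
\[
ax+by\equiv p(z)\pmod m.
\]
If $a+b\ne0$, then it suffices to test the single modulus $m=|(a+b)(ab)^{\kappa+1}|$.
\end{theorem}

We deduce both theorems from the following more precise one.

\begin{theorem}\label{thm-main}
The equation $ax+by=p(z)$ fails to be 2-Ramsey if and only if at least one of the following holds:
\begin{enumerate}
\item there is an integer $0\le e<\nu_2(A+B)$ such that $\nu_2(p(z)/g)=e$ for all $z\in\Z$ with $g\mid p(z)$,
\item some 2-colouring of $\Z$ with period $|aB^\kappa|$ has no monochromatic solution,
\item some 2-colouring of $\Z$ with period $|bA^\kappa|$ has no monochromatic solution.
\end{enumerate}
In case \textup{(1)} the colouring $n\mapsto(-1)^{\lfloor n/2^e\rfloor}$ has no monochromatic solution.
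\end{theorem}

The following consequence contains Theorems 1.1 and 1.2 of~\cite{BDKPP}, and shows that $ax+by=cz^n$ is 2-Ramsey for all $a,b,c,n\in\Z^+$.

\begin{corollary}\label{cor-fixed}
If $p(0)=0$, then $ax+by=p(z)$ is 2-Ramsey. More generally, it is 2-Ramsey if $p(t)-(a+b)t$ is a multiple of $ab(a+b)$ for some $t\in\Z$.
\end{corollary}

The criterion of Theorem~\ref{thm-coprime} can be tested in time polynomial in $|a|$, $|b|$ and the size of $p$. Deciding whether a 3-uniform hypergraph is 2-colourable is NP-complete~\cite{Lov}. So our last result shows that no such criterion exists for general $a$ and $b$, unless $\mathrm{P}=\mathrm{NP}$.

\begin{proposition}\label{prop-hard}
Given a 3-uniform hypergraph $H$, one can construct in polynomial time a monic $p\in\Z[z]$ and a prime $q=O(|V(H)|+|E(H)|)$ such that $q^5x+q^4y=p(z)$ is 2-Ramsey if and only if $H$ is not 2-colourable.
\end{proposition}

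\subsection{Other related work}

Kim, Liu and Pach~\cite{KLP} obtained essentially optimal quantitative results for $x+y=p(z)$. Khalfallah and Szemer\'edi~\cite{KS} studied $x+y=z^2$ with no condition on the colour of $z$. Bergelson~\cite{Ber} proved that $x-y=z^2$ has monochromatic solutions in every finite colouring, while Di Nasso and Luperi Baglini~\cite{NB} showed that this fails for $x-2y=p(z)$ when $d\ge2$. Exact two-colour Rado numbers for some equations $x-y=p(z)$ with $p(0)=0$ are given by Kumthekar and Gasarch~\cite{KG}.

Several ideas below come from earlier work. Pach~\cite{Pach} observed that two values $z,w$ of different colours force a monotonicity of the colouring along the difference $p(w)-p(z)$; this is also the basis of~\cite{LPS,BDKPP}. Writing a given distance as a non-negative combination of such differences is an idea of~\cite{KLP}. We use both in Claim 2. Lemma~\ref{lem-AP} is a standard Fourier argument in the style of Bogolyubov, and long monochromatic progressions also play a role in~\cite{GL}. Apart from textbook facts, the only result quoted in our proofs is Weyl's estimate (Lemma~\ref{lem-Weyl}).

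\subsection*{Notations}
The colours are $+1$ and $-1$, abbreviated to $+$ and $-$. We write $\Z_m=\Z/m\Z$, and $\nu_q$ for the $q$-adic valuation, with $\nu_q(0)=\infty$. The ring of $q$-adic integers is $\Zh_q$, and $\Zh=\prod_q\Zh_q$, the product being over all primes. Recall that $\Zh/m\Zh=\Z_m$. Finally, $\|\theta\|$ is the distance from $\theta$ to the nearest integer and $\ee(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$.

\subsection*{Organization}
Section~\ref{sec-main} contains the proof of Theorem~\ref{thm-main}. The other results are derived in Section~\ref{sec-rest}, and Section~\ref{sec-remarks} contains some final comments.

\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}

Put
\[
P=p/g,\qquad G=g|AB|,\qquad V=\{z\in\Z: g\mid p(z)\}.
\]
Our equation becomes
\begin{equation}\label{eq-main}
Ax+By=P(z),
\end{equation}
and every integer solution has $z\in V$. We often use that if $z\in V$ and $z'\equiv z\pmod{gm}$, then $z'\in V$ and $P(z')\equiv P(z)\pmod m$. We start with three lemmas. The first is a variant of \cite[Lemma 2.1]{BDKPP}.

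\begin{lemma}\label{lem-lift}
Let $(x,y,z)\in\Z^3$ be a solution of \eqref{eq-main} and let $m\in\Z^+$. Then there are solutions $(x',y',z')\equiv(x,y,z)\pmod m$ with $\min(x',y',z')$ arbitrarily large.
\end{lemma}

\begin{proof}
Take a large $z'\equiv z\pmod{gm}$. Then $P(z')-P(z)=m\ell$ for a large integer $\ell$. As $A$ and $B$ are coprime and not both negative, we can write $\ell=Au+Bv$ with integers $u,v$ that tend to infinity with $\ell$. Put $x'=x+mu$ and $y'=y+mv$.
\end{proof}

\begin{lemma}[Weyl's estimate, see {\cite[Lemma 4.4]{GT}}]\label{lem-Weyl}
There is a constant $C=C(d)\ge1$ with the following property. Let $f$ be a real polynomial of degree $d$ with leading coefficient $\theta$, let $I$ be a set of $T$ consecutive integers, and let $0<\delta<1/2$. If $|\sum_{t\in I}\ee(f(t))|\ge\delta T$, then $\|k\theta\|\le\delta^{-C}T^{-d}$ for some integer $1\le k\le\delta^{-C}$.
\end{lemma}

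\begin{lemma}\label{lem-AP}
There is an integer $s_0=s_0(d)$ with the following property. Let $s\ge s_0$, let $f_1,\dots,f_s\in\Z[t]$ have degree $d$, and let $K\ge1$. Then there are $m\in\Z^+$ and $\eta>0$ such that, for every $T$ and all sets $I_1,\dots,I_s\subseteq[1,KT]$ of $T$ consecutive integers, the sumset $f_1(I_1)+\dots+f_s(I_s)$ contains an arithmetic progression with difference $m$ and at least $\eta T^d$ terms.
\end{lemma}

\begin{proof}
Take $s_0=\lceil 2C\rceil+1$. Let $S_i(\theta)=T^{-1}\sum_{t\in I_i}\ee(\theta f_i(t))$. The proportion of tuples $(t_i)\in\prod I_i$ with $\sum f_i(t_i)=n$ is
\[
\rho(n)=\int_0^1S_1(\theta)\cdots S_s(\theta)\,\ee(-n\theta)\,d\theta.
\]
The sum $\sum f_i(t_i)$ takes $O(T^d)$ values. So there is an $n$ with $\rho(n)\ge cT^{-d}$, where $c>0$ depends only on the $f_i$ and $K$.

For $0<\delta<1/2$ let $E_\delta$ be the set of $\theta\in[0,1]$ with $\max_i|S_i(\theta)|\ge\delta$. By Lemma~\ref{lem-Weyl}, its measure satisfies $|E_\delta|\le2s\delta^{-2C}T^{-d}$. Hence
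\[
\int_{[0,1]\setminus E_\delta}|S_1\cdots S_s|\le\sum_{j\ge0}(2^{-j}\delta)^s\,|E_{2^{-j-1}\delta}|\le4^{C+1}s\delta T^{-d}.
\]
Fix $\delta$ so that $4^{C+1}s\delta\le c/4$. Let $m$ be $\lfloor\delta^{-C}\rfloor!$ times the absolute value of the product of the leading coefficients of the $f_i$. By Lemma~\ref{lem-Weyl}, $\|m\theta\|\le m\delta^{-C}T^{-d}$ on $E_\delta$. So for every integer $j\ge0$,
\[
|\rho(n+jm)-\rho(n)|\le\frac c2T^{-d}+2\pi jm\delta^{-C}T^{-d}\cdot2s\delta^{-2C}T^{-d}.
\]
If $\eta$ is small enough and $j\le\eta T^d$, this is less than $cT^{-d}$, and so $\rho(n+jm)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Each of (2) and (3) clearly prevents 2-Ramseyness. If (1) holds, then $A$ and $B$ are odd and $B\equiv-A\pmod{2^{e+1}}$. So every solution has $x-y\equiv2^e\pmod{2^{e+1}}$, and the stated colouring gives $x$ and $y$ different colours.

For the converse, assume that (1) fails and that $\phi:\Z^+\to\{+,-\}$ has only finitely many monochromatic solutions. We must prove (2) or (3). Fix $z_0\ge1$ such that no monochromatic solution has $z\ge z_0$, and such that $P$ is positive and increasing on $[z_0,\infty)$.

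For a residue $r$ modulo $AB$ let
\[
V_r=\{z\in V:P(z)\equiv r\pmod{AB}\}.
\]
This is a union of residue classes modulo $G$, and we only consider those $r$ for which it is non-empty. Let $D_r>0$ be the greatest common divisor of the numbers $P(z)-P(z')$ with $z,z'\in V_r$. Note that $AB\mid D_r$.

The plan is as follows. We show that each $V_r$ is eventually monochromatic (Claim 2), and that its colour depends on $r$ only modulo $A$ or only modulo $B$ (Claim 4). These colours force the colours of further residue classes. The forcing stops after at most $\kappa$ rounds (Claim 5), and its outcome extends to the required periodic colouring.

\bigskip

\textbf{Claim 1.} For every $\zeta\in V_r$ there is a sequence of integers $(t_i)$ with an odd period such that $At_i+Bt_{i+1}\equiv P(\zeta)\pmod{D_r}$ for all $i$.

\smallskip

\textbf{Proof.} By the Chinese remainder theorem it suffices to work modulo a prime power $q^j\mid D_r$. If $q\nmid A+B$, a constant sequence works. So let $q\mid A+B$, which implies $q\nmid AB$.

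If $q$ is odd, consider the permutation $t\mapsto B^{-1}(P(\zeta)-At)$ of $\Z_{q^j}$. It belongs to the group of affine maps with slope congruent to 1 modulo $q$, which has odd order $q^{2j-1}$. So any of its orbits works.

If $q=2$, a constant sequence works unless $e=\nu_2(P(\zeta))$ is smaller than both $j$ and $\nu_2(A+B)$. In that case $\nu_2(P(z))=e$ for all $z\in V_r$. As $AB$ is odd, every element of $V$ is congruent, modulo any given power of 2, to an element of $V_r$: choose the latter congruent to $\zeta$ modulo the odd part of $G$. Hence $\nu_2(P(z))=e$ for all $z\in V$, and (1) holds, a contradiction. $\qed$

\bigskip

\textbf{Claim 2.} For every $r$, all sufficiently large elements of $V_r$ have the same colour.

\smallskip

\textbf{Proof.} Suppose that both colours occur infinitely often on $V_r$. Write $D=D_r$ and fix $\zeta\in V_r$. By symmetry we may assume that $A>0$.

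Represent one period of the sequence in Claim 1 by large positive integers. As the period is odd, two cyclically consecutive terms have the same colour. So, after possibly interchanging the colours, there are pairs $x,y$ with $\min(x,y)$ arbitrarily large such that
\begin{equation}\label{eq-pair}
\phi(x)=\phi(y)=+,\qquad Ax+By\equiv P(\zeta)\pmod D.
\end{equation}
Let
\[
S=\{Au:u\in\Z^+,\ Au\equiv r\pmod B,\ \phi(u)=+\}.
\]
Then $Ax\in S$. We will show that $P(k)-By\in S$ for some $k\in V_r$ with $k\ge z_0$ and $\phi(k)=+$. This is a contradiction, because $P(k)-By=Au$ gives the monochromatic solution $(u,y,k)$.

A \emph{step} is a number $P(w)-P(z)$, where $z,w\in V_r$, $z,w\ge z_0$, $\phi(z)=+$ and $\phi(w)=-$. Every step is divisible by $D$. For such $z$ and $w$, and for $n'=n+P(w)-P(z)$, we have
\begin{equation}\label{eq-step}
n\in S,\quad \frac{P(z)-n}{B}>0,\quad n'>0\qquad\Longrightarrow\qquad n'\in S.
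\end{equation}
Indeed, let $v=(P(z)-n)/B$. The solution $(n/A,v,z)$ forces $\phi(v)=-$, and then the solution $(n'/A,v,w)$ forces $\phi(n'/A)=+$.

Call $k\in V_r$ a \emph{switch} if $k\ge z_0$, $\phi(k)=+$, and the next element $k'$ of $V_r$ has colour $-$. There are infinitely many switches. Given a switch $k$, call a step \emph{short} if $z,w\in[k,k+(d+1)G]$. The short steps generate the group $D\Z$. To see this, note that both colours occur on $V_r$ in this interval, so the group they generate contains $P(z)-P(k)$ for all $z\in V_r$ in the interval. The interval contains $d+1$ consecutive terms of every class modulo $G$, and the $(d+1)$st differences of $P$ vanish. So the group contains $P(z)-P(k)$ for all $z\in V_r$.

We shall also use that an additive submonoid of $\Z$ with elements of both signs is a group.

\medskip

\emph{Case 1: $B<0$.} There are steps of both signs, so $D$ and $-D$ are sums of steps. For each of the finitely many steps involved, \eqref{eq-step} applies to all large $n\in S$. Thus $S$ is eventually periodic with period $D$. Fix a switch $k$ and take $x,y$ large in \eqref{eq-pair}. Then $Ax$ and $P(k)-By$ are large and congruent modulo $D$, so $P(k)-By\in S$.

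\medskip

\emph{Case 2: $B>0$.} Fix $x,y$ as in \eqref{eq-pair}. Let $s=s_0(d)$, and fix $0<\eps<1/2$ with $(s+2)\big((1+\eps)^d-(1-\eps)^d\big)<1/3$. Let $k$ be a sufficiently large switch, and put
\[
L=P((1+\eps)k)-P((1-\eps)k),\qquad\mu=P(k')-P(k).
\]
Then $(s+2)L\le P(k)/2$ and $0<\mu=O(k^{d-1})$. Let $\Gamma$ be the additive monoid generated by the steps with $z,w\in[(1-\eps)k,(1+\eps)k]$. These include the short steps, and they have absolute value at most $L$.

First we show that
\begin{equation}\label{eq-walk}
Ax+\gamma\in S\qquad\text{for all }\gamma\in\Gamma\cap[0,P(k)/2].
\end{equation}
Write $\gamma$ as a sum of generators and order them as follows. Use a negative one if one remains and the current partial sum is at least $L$. Otherwise use a positive one if one remains. If only negative ones remain, use them in any order. All partial sums then lie in $[0,\max(\gamma,2L)]\subseteq[0,P(k)/2]$. Since $Ax+P(k)/2<P(k)-L\le P(z)$ for every $z$ involved, \eqref{eq-step} applies at each stage. This proves \eqref{eq-walk}.

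Next we show that $\Gamma$ contains all multiples of $D$ in some subinterval of $[0,P(k)/2]$ of length $\mu$. If some generator is negative, then $\Gamma=D\Z$ and this is clear. Otherwise $V_r$ has colour $+$ on $[(1-\eps)k,k]$ and colour $-$ on $(k,(1+\eps)k]$. Let $Q(t)=P(\zeta+Gt)\in\Z[t]$. Apply Lemma~\ref{lem-AP} to $s$ copies of $Q$ and $s$ copies of $-Q$, with $T=\lfloor\eps k/G\rfloor$ and $K=3/\eps$. For the copies of $Q$ choose the intervals so that $\zeta+Gt\in(k,(1+\eps)k]$, and for the copies of $-Q$ so that $\zeta+Gt\in[(1-\eps)k,k]$. We find that $\Gamma\cap[0,sL]$ contains a progression with at least $\eta T^d$ terms and difference $m$, where $\eta$ and $m$ do not depend on $k$. Every multiple of $D$ is congruent modulo $m$ to a sum of fewer than $m$ short steps, and such a sum is non-negative and $O(k^{d-1})$. So $\Gamma$ contains every multiple of $D$ between the ends of the progression, except possibly in an initial segment of length $O(k^{d-1})$. What remains is longer than $\mu$.

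Since $D$ divides both $\mu$ and $P(k)-By-Ax$, there is therefore a $\gamma\in\Gamma\cap[0,P(k)/2]$ with $Ax+\gamma\equiv P(k)-By\pmod\mu$. By \eqref{eq-walk}, $Ax+\gamma\in S$, and $Ax+\gamma\le P(k)-By$ as $k$ is large. Repeated use of \eqref{eq-step} with $z=k$ and $w=k'$ now gives $P(k)-By\in S$. $\qed$

\bigskip

If \eqref{eq-main} has no solution in $V^3$, colour $V$ with $+$ and its complement with $-$. This colouring has period $g$ and no monochromatic solution, so (2) holds. From now on we assume that there is a solution in $V^3$.

It is convenient to pass to $\Zh$. Let $\Vh=\{z\in\Zh:p(z)\in g\Zh\}$. This is a Cartesian product of subsets of the rings $\Zh_q$, and $P$ maps it to $\Zh$ componentwise. For $z\in\Vh$ let $\chi(z)$ be the eventual colour of $V_r$, where $r\equiv P(z)\pmod{AB}$. Thus $\chi(z)$ depends only on the components of $z$ at the primes dividing $AB$, and only on $z$ modulo $G$.

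For a colour $\sigma$, let $U_\sigma$ be the set of $t\in\Zh$ for which there is an $m\in\Z^+$ such that all sufficiently large integers congruent to $t$ modulo $m$ have colour $\sigma$. The sets $U_+$ and $U_-$ are disjoint, and $z\in U_{\chi(z)}$ for all $z\in\Vh$.

\bigskip

\textbf{Claim 3.} Let $x,y\in\Zh$ and $z\in\Vh$ satisfy \eqref{eq-main}, and let $\sigma=\chi(z)$. If one of $x,y$ lies in $U_\sigma$, then the other lies in $U_{-\sigma}$.

\smallskip

\textbf{Proof.} By symmetry let $x\in U_\sigma$, with corresponding modulus $m$. If $y'\equiv y\pmod{Am}$ and $z'\equiv z\pmod{Gm}$ are integers, then $x'=(P(z')-By')/A$ is an integer congruent to $x$ modulo $m$. If $A>0$, fix any $y'>0$ and take $z'$ large. If $A<0$, then $B>0$; fix a large $z'$ and take any sufficiently large $y'$. In both cases $x'$ and $z'$ are large, so they have colour $\sigma$. Hence $\phi(y')=-\sigma$. $\qed$

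\bigskip

\textbf{Claim 4.} Either $\chi(z)$ depends only on $P(z)$ modulo $A$, or it depends only on $P(z)$ modulo $B$.

\smallskip

\textbf{Proof.} By symmetry we may assume that $A>0$. Let $I$ and $J$ be the sets of residues of $P(\Vh)$ modulo $A$ and modulo $B$. As $\Vh$ is a product, every pair in $I\times J$ occurs, so we may view $\chi$ as a matrix indexed by $I\times J$. If the claim fails, this matrix has a non-constant row and a non-constant column. Let $r$ be the residue modulo $AB$ at their intersection; we may assume that its entry is $+$. Choose $\zeta\in V_r$ with $p'(\zeta)\ne0$. Changing the components of $\zeta$ only at primes dividing $A$, we obtain $\zeta_A\in\Vh$, and changing them only at primes dividing $B$, we obtain $\zeta_B\in\Vh$, such that
\[
\chi(\zeta)=+,\qquad\chi(\zeta_A)=\chi(\zeta_B)=-.
\]
We will find two chains of solutions, of lengths of different parity, that force opposite colours on the same point of $\Zh$.

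By Hensel's lemma there is an $h\in\Z^+$ such that
\begin{equation}\label{eq-Hensel}
P(\zeta)+q^h\Zh_q\subseteq P(\zeta+G\Zh_q)\qquad\text{for every prime }q\mid AB.
\end{equation}
At each such prime $A+B$ is invertible, and we write $\tau=P(\zeta)/(A+B)\in\Zh_q$. Let $D'$ be the largest divisor of $D_r$ coprime to $AB$. By Claim 1, the permutation $t\mapsto B^{-1}(P(\zeta)-At)$ of $\Z_{D'}$ has a cycle $\mathcal C$ of odd length. We say that an integer $x$ has \emph{level} $j$ if $x\equiv\tau\pmod{B^j}$ and the residue of $x$ modulo $D'$ lies in $\mathcal C$.

\medskip

\emph{Step 1: some integer $v$ of level $h$ lies in $U_+\cup U_-$.}

Let $s=s_0(d)$ and $G_1=gA|B|^{h+s+1}D'$. If an integer $z$ is congruent to $\zeta$ or to $\zeta_A$ modulo $G_1$, then $P(z)\equiv P(\zeta)\pmod{B^{h+s+1}D'}$. So if $x$ has level $j+1$, where $0\le j\le h+s$, then $(P(z)-Ax)/B$ is an integer of level $j$.

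There are infinitely many positive integers $X$ of level $h+s+1$ that have the same colour $\sigma_0$. For $1\le k\le s+1$ fix an integer $u_k$, congruent to $\zeta$ or to $\zeta_A$ modulo $G_1$, with $\chi(u_k)=(-1)^{k-1}\sigma_0$. Given such an $X$ and integers $t_1,\dots,t_s$, put
\[
z_k=u_k+G_1t_k,\qquad x_0=X,\qquad x_k=\frac{P(z_k)-Ax_{k-1}}B\qquad(1\le k\le s).
\]
Then $x_k$ is an integer of level $h+s+1-k$. Moreover $x_s=c_X+\sum_{k=1}^sf_k(t_k)$, where $c_X$ is an integer depending only on $X$ and
\[
f_k(t)=\frac{(-A)^{s-k}}{B^{s-k+1}}\big(P(u_k+G_1t)-P(u_k)\big).
\]
The $f_k$ have integer coefficients, have degree $d$, and do not depend on $X$.

Let $\xi_k=(2|B|)^{-k}$ and $\lambda_k=A\xi_{k-1}+B\xi_k>0$. If $\eps>0$ is a small enough constant, then the conditions
\[
|P(z_k)-\lambda_kX|\le\eps X\qquad(1\le k\le s)
\]
imply by induction that $|x_k-\xi_kX|\le\xi_kX/2$, so that all the $x_k$ are positive. For large $X$ these conditions hold whenever each $t_k$ lies in a suitable set $I_k\subseteq[1,KT]$ of $T=\lfloor\eps'X^{1/d}\rfloor$ consecutive integers, where $K$ and $\eps'>0$ are constants. The corresponding $z_k$ tend to infinity with $X$, so $\phi(z_k)=(-1)^{k-1}\sigma_0$. By induction, $\phi(x_k)=(-1)^k\sigma_0$.

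By Lemma~\ref{lem-AP}, the resulting values of $x_s$ include a progression $\Pi_X\subseteq[\xi_sX/2,3\xi_sX/2]$ with difference $m_1$ and at least $\eta'X$ terms. Here $m_1$ and $\eta'>0$ do not depend on $X$. All terms of $\Pi_X$ have colour $(-1)^s\sigma_0$ and level $h+1$. Keep only an infinite set of values $X$ for which the $\Pi_X$ lie in the same class modulo $m_1$, and let $x^*$ be a term of one of them. Then
\[
v=\frac{P(u_{s+1})-Ax^*}B
\]
is an integer of level $h$.

Fix any positive integer $v'\equiv v\pmod{Am_1}$. As $z$ runs through the large integers congruent to $u_{s+1}$ modulo $G_1m_1$, the numbers $x=(P(z)-Bv')/A$ are integers congruent to $x^*$ modulo $m_1$. They increase to infinity, and the ratio of consecutive ones tends to 1. So for every large $X$ one of them lies in $\Pi_X$, and the corresponding $z$ is large. Then $\phi(x)=\phi(z)=(-1)^s\sigma_0$, which forces $\phi(v')=(-1)^{s+1}\sigma_0$. This completes Step 1.

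\medskip

We can now fix a colour $\sigma$ and a positive multiple $m$ of $D'$ such that $v+m\Zh\subseteq U_\sigma$. Let $m'$ be the largest divisor of $m$ coprime to $AB$. For $z\in V_r$ let $\pi_z$ be the permutation $t\mapsto B^{-1}(P(z)-At)$ of $\Z_{m'}$.

\medskip

\emph{Step 2: there are an odd $\ell$ and $w_1,\dots,w_\ell\in V_r$ such that $\pi_{w_\ell}\cdots\pi_{w_1}$ fixes $v$.}

The inverse of a permutation of a finite set is an odd positive power of it. Also, $\pi_z\pi_{z'}^{-1}$ is the translation by $B^{-1}(P(z)-P(z'))$, and these numbers generate the subgroup $D_r\Z_{m'}=D'\Z_{m'}$. So every translation by a multiple of $D'$ is a product of an even number of maps $\pi_z$. Since $\pi_\zeta^{|\mathcal C|}(v)\equiv v\pmod{D'}$ and $|\mathcal C|$ is odd, Step 2 follows. We extend the sequence $(w_k)$ with period $\ell$.

\medskip

\emph{Step 3: the two chains.}

Let $y\in\Zh$ have component $\tau$ at the primes dividing $AB$, and component $v$ at all other primes. Let $n\ge2h+2$ be any multiple of $\ell$. We construct $x_0,\dots,x_n\in\Zh$ and $z_1,\dots,z_n\in\Vh$ such that $x_0\in v+m\Zh$, $x_n=y$, and
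\begin{equation}\label{eq-chain}
Ax_{k-1}+Bx_k=P(z_k),\qquad\chi(z_k)=(-1)^{k-1}\sigma\qquad(1\le k\le n).
\end{equation}

At the primes not dividing $AB$ put $z_k=w_k$. At the primes dividing $AB$ put $z_k=\zeta$ if $(-1)^{k-1}\sigma=+$. Otherwise put $z_k=\zeta_A$ at these primes if $k\le h+1$, and $z_k=\zeta_B$ if $k>h+1$. Then the values $\chi(z_k)$ are as required. We define the $x_k$ one prime $q$ at a time. In doing so we alter some components of $z_1$ and $z_n$ within their classes modulo $G$, which does not affect $\chi$.

If $q\nmid AB$, put $x_n=v$ and solve \eqref{eq-chain} backwards. By Step 2, these components together give $x_0\equiv v\pmod{m'}$.

If $q\mid B$, put $x_n=\tau$ and solve backwards for $x_{n-1},\dots,x_1$, which is possible as $A$ is invertible in $\Zh_q$. For $k\le h+1$ the $q$-component of $z_k$ is $\zeta$. So $x_{k-1}-\tau=-(B/A)(x_k-\tau)$ for $2\le k\le h+1$, and hence $x_1\equiv\tau\pmod{q^h}$. Put $x_0=v$. As $v$ has level $h$, we get $Ax_0+Bx_1\equiv P(\zeta)\pmod{q^h}$. By \eqref{eq-Hensel} we can alter the $q$-component of $z_1$ so that $Ax_0+Bx_1=P(z_1)$.

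If $q\mid A$, put $x_0=v$ and solve forwards for $x_1,\dots,x_{n-1}$. For $k>h+1$ the $q$-component of $z_k$ is $\zeta$. So $x_k-\tau=-(A/B)(x_{k-1}-\tau)$ for $h+2\le k\le n-1$, and hence $x_{n-1}\equiv\tau\pmod{q^h}$. Put $x_n=\tau$, and use \eqref{eq-Hensel} to alter the $q$-component of $z_n$ so that $Ax_{n-1}+Bx_n=P(z_n)$.

This completes the construction. We have $x_0\in U_\sigma$, so Claim 3 and \eqref{eq-chain} give $y\in U_{(-1)^n\sigma}$. As $\ell$ is odd, $n$ can have either parity. Thus $y\in U_+\cap U_-$, a contradiction. $\qed$

\bigskip

By symmetry we may now assume that $\chi(z)=c(P(z))$ for a function $c:\Z_{|A|}\to\{+,-\}$, where we no longer assume anything about the sign of $A$. We will prove (2). Note that $\chi$ takes both values. Otherwise the solution in $V^3$ and Lemma~\ref{lem-lift}, applied with modulus $G$, would give infinitely many monochromatic solutions.

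Define subsets of $\Zh$ by $F_0^\sigma=\{z\in\Vh:\chi(z)=\sigma\}$ and
\[
F_{n+1}^{-\sigma}=\{x\in\Zh:Ax+By=P(z)\text{ for some }y\in F_n^\sigma,\ z\in F_0^\sigma\}.
\]
By Claim 3 and induction, $F_n^\sigma\subseteq U_\sigma$.

\bigskip

\textbf{Claim 5.} The set $F_n^\sigma$ is a union of classes modulo $aB^\kappa$ if $n\le\kappa$, and is empty if $n>\kappa$.

\smallskip

\textbf{Proof.} Write $\Zh=R'\times R''$, where $R'=\prod_{q\mid A}\Zh_q$. Then $B$ is invertible in $R'$ and $A$ is invertible in $R''$. Since $\chi$ depends only on the component in $R'$, we have $F_0^\sigma=E_0^\sigma\times W_0$, where $E_0^\sigma\ne\emptyset$ and $W_0$ does not depend on $\sigma$. By induction $F_n^\sigma=E_n^\sigma\times W_n$, where
\begin{align*}
E_{n+1}^{-\sigma}&=\{x\in R':Ax+By=P(z)\text{ for some }y\in E_n^\sigma,\ z\in E_0^\sigma\},\\
W_{n+1}&=\{(P(z)-By)/A:y\in W_n,\ z\in W_0\}.
\end{align*}
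The set $E_0^\sigma$ is invariant under translation by $gAR'$, and $W_0$ under translation by $gR''$. By induction, $E_n^\sigma$ is invariant under translation by every $t\in R'$ with $A^nt\in gAR'$, and $W_n$ is invariant under translation by $gB^nR''$. As $a=gA$, this proves the first assertion.

Let $n>\kappa$ and suppose that $E_n^\sigma\ne\emptyset$. Since $g$ divides $A^\kappa$ in $R'$, the set $E_n^\sigma$ is invariant under all translations. So $E_n^\sigma=R'$, and then also $E_{n+1}^{-\sigma}=R'$. The solution in $V^3$ shows that $W_0\cap W_1\ne\emptyset$, and the recursion gives $W_n\cap W_{n+1}\ne\emptyset$. Hence $F_n^\sigma\subseteq U_\sigma$ meets $F_{n+1}^{-\sigma}\subseteq U_{-\sigma}$, a contradiction. $\qed$

\bigskip

Let $F^\sigma=\bigcup_nF_n^\sigma$. The sets $F^+$ and $F^-$ are disjoint, so we may define a colouring of $\Z$ by
\[
\psi(t)=\begin{cases}
\sigma&\text{if }t\in F^\sigma,\\
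-c(Bt)&\text{if }t\notin F^+\cup F^-.
\end{cases}
\]
By Claim 5 it has period $|aB^\kappa|$. Suppose that $(x,y,z)$ is a solution with $\psi(y)=\psi(z)=\sigma$. As $z\in V$, we have $z\in F_0^\sigma$. Also $By\equiv P(z)\pmod A$, so $c(By)=\sigma$. Therefore $\psi(y)=\sigma$ is possible only if $y\in F^\sigma$. But then $x\in F^{-\sigma}$, so $\psi(x)=-\sigma$. Thus $\psi$ has no monochromatic solution, and (2) holds.
\end{proof}

\section{Proofs of the remaining results}\label{sec-rest}

\begin{proof}[Proof of Theorem~\ref{thm-coprime}]
Here $g=1$ and $\kappa=0$, and (iii) is the negation of condition (1) of Theorem~\ref{thm-main}. By symmetry it remains to show that (i) is the negation of condition (2).

Let $\alpha$ be the map in (i). Every solution has $y\equiv\alpha(z)\pmod a$. Conversely, given $z$, we can choose $x$ with $x\equiv z\pmod a$ and $ax\equiv p(z)\pmod b$, and this extends to a solution $(x,y,z)$. So a colouring $\psi$ with period $|a|$ has no monochromatic solution if and only if $\psi(\alpha(t))\ne\psi(t)$ for all $t\in\Z_{|a|}$. Such a colouring exists if and only if $\alpha$ has no cycle of odd length.
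\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-local}]
A colouring of $\Z_m$ with no monochromatic solution of the congruence induces a colouring of $\Z^+$ with no monochromatic solution of the equation.

Conversely, suppose that the equation is not 2-Ramsey. Theorem~\ref{thm-main} gives a colouring $\psi$ of $\Z$ with no monochromatic solution and with period $M$, where $M$ is $|aB^\kappa|$, $|bA^\kappa|$, or $2^{e+1}$ with $e<\nu_2(A+B)$. Let $m$ be any positive multiple of $gM$. If $ax+by\equiv p(z)\pmod m$, then $p(z)-ax-by=aMu+bMv$ for some $u,v\in\Z$. So $(x+Mu,y+Mv,z)$ is a solution with the same colours as $(x,y,z)$. Hence $\psi$ induces a colouring of $\Z_m$ with no monochromatic solution of the congruence. In all three cases $gM$ divides $(a+b)(ab)^{\kappa+1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-fixed}]
Write $p(t)=(a+b)(t+ab\ell)$ and put $x=t+ab\ell$. Then $t\in V$ and $P(t)=(A+B)x$, so condition (1) of Theorem~\ref{thm-main} fails. Also $(x,x,t)$ is a solution, and $x\equiv t\pmod G$. By Lemma~\ref{lem-lift}, the set $V_r$ containing $t$ contains arbitrarily large solutions. If a colouring had only finitely many monochromatic solutions, then $V_r$ would be eventually monochromatic by Claim 2, a contradiction.
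\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-hard}]
Introduce labels $v,v^*$ for each vertex $v$ of $H$, and labels $f_0,f_1,f_2,f_3$ for each edge $f$. Let $q$ be the least prime exceeding the number of labels, and identify the labels with distinct elements of $\{0,\dots,q-1\}$. Let $\Lambda$ be the set of labels without a star. Order each edge as $f=(u,v,w)$, and define maps $i,j$ on $\Lambda$ by the following table, whose first column of values applies to every vertex:
\[
\begin{array}{c|ccccc}
t&v&f_0&f_1&f_2&f_3\\\hline
i(t)&v&v&w&f_1&u\\
j(t)&v^*&v^*&f_0&f_2&f_2
\end{array}
\]
The images of $i$ and $j$ are disjoint. Call a 2-colouring $\omega$ of $\Lambda$ \emph{proper} if $\omega(t)$ depends only on $j(t)$, and $\{t,i(t),j(t)\}$ is not monochromatic whenever $j(t)\in\Lambda$. This says exactly that for every edge $f=(u,v,w)$ we have
\[
\omega(f_0)=\omega(v),\qquad\omega(f_1)=\omega(u),\qquad\omega(f_2)=\omega(f_3)=-\omega(u),
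\]
and $f$ is not monochromatic. So a proper colouring exists if and only if $H$ is 2-colourable.

By interpolation modulo $q^2$, choose $R\in\Z[z]$ of degree less than $|\Lambda|$ with $R(t)\equiv qi(t)+j(t)\pmod{q^2}$ for all $t\in\Lambda$. We may take its coefficients to be multiples of $q+1$ in $[0,q^2(q+1))$. Put
\[
p(z)=\prod_{t\in\Lambda}(z-t)^3+q^4R(z).
\]
For the equation $q^5x+q^4y=p(z)$ we have $g=q^4$, $A=q$, $B=1$ and $V=\Lambda+q^2\Z$. For $t\in\Lambda$ and $z\equiv t\pmod{q^2}$ we have $P(z)\equiv qi(t)+j(t)\pmod{q^2}$. Condition (1) of Theorem~\ref{thm-main} fails, since $A+B$ divides $P(t)=R(t)$.

Suppose that some colouring has only finitely many monochromatic solutions. By Claim 2, each class $t+q^2\Z$ with $t\in\Lambda$ has an eventual colour $\omega(t)$, which depends only on $j(t)$. There is a solution congruent to $(i(t),j(t),t)$ modulo $q^2$, so $\omega$ is proper by Lemma~\ref{lem-lift}.

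Conversely, let $\omega$ be proper. Colour $t+q^2\Z$ with $\omega(t)$ for each $t\in\Lambda$. Then, for each $t\in\Lambda$, colour the remaining elements of $i(t)+q\Z$ with $\omega(i(t))$ and the remaining elements of $j(t)+q\Z$ with $-\omega(t)$. These rules are consistent. Colour all other integers arbitrarily. A solution with $z\equiv t\pmod{q^2}$ has $y\equiv j(t)\pmod q$. If $y$ and $z$ have the same colour, then $j(t)\in\Lambda$ and $y\equiv j(t)\pmod{q^2}$, whence $x\equiv i(t)\pmod q$. The colours of $x,y,z$ are then $\omega(i(t)),\omega(j(t)),\omega(t)$, which are not all equal.
\end{proof}

\section{Concluding remarks}\label{sec-remarks}

The proof also describes the colourings with only finitely many monochromatic solutions. If $\gcd(a,b)=1$ and condition (iii) of Theorem~\ref{thm-coprime} holds, then Claims 2 and 4 show that every such colouring is eventually periodic with period $|a|$ or $|b|$. For $a=b=1$ all such colourings are periodic~\cite{LPS}, but this is not so in general. Every solution of $3x+5y=30z^2+15$ has $5\mid x$, $3\mid y$ and $x\not\equiv y\pmod2$. So we may colour the multiples of 3 and of 5 by parity and all other integers arbitrarily.

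Our results are qualitative. For a 2-Ramsey equation $x+y=p(z)$ with $d\ge2$, Kim, Liu and Pach~\cite{KLP} proved that every 2-colouring of $\{1,\dots,n\}$ has at least $n^{2/d^2-o(1)}$ monochromatic solutions, and that this exponent is best possible. We do not know the correct exponent for a general 2-Ramsey equation $ax+by=p(z)$.

\end{document}
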